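\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{shuffle}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\be}{\mathbf{1}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\sh}{\shuffle}
\newcommand{\ttau}{\widetilde\tau}
\newcommand{\oDelta}{\overline{\Delta}}
\newcommand{\zSZ}{\zeta^{\operatorname{SZ}}}
\newcommand{\zSZs}{\zeta^{\operatorname{SZ},\star}}
\newcommand{\zOOZ}{\zeta^{\operatorname{OOZ}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Short proofs for dual products]{Short proofs for dual products of ($q$-)multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{multiple zeta values, $q$-analogues, duality, quasi-shuffle product, derivation relations, noncommutative series}
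\subjclass[2020]{11M32, 16T05, 05A30}

\begin{abstract}
Ebrahimi-Fard, Manchon and Singer proved that duality turns the quasi-shuffle products of Schlesinger--Zudilin $q$-multiple zeta values and of their star version into the shuffle products of the Schlesinger--Zudilin and Ohno--Okuda--Zudilin models. We deduce this theorem directly from the defining recursions: the multiplication tables of the dual product and of the shuffle product are a left and a right inverse of the same series, and hence equal. We also give short proofs of their formula for the derivation of order two, of the duality between the $q$-series, and of the corresponding statement for coproducts.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}
\label{sect:intro}

For integers $k_1\ge 2$ and $k_2,\ldots,k_n\ge 1$, the real numbers
\begin{align*}
 \zeta(k_1,\ldots,k_n):=\sum_{m_1>\cdots>m_n>0}\frac{1}{m_1^{k_1}\cdots m_n^{k_n}}
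\end{align*}
are known as \emph{multiple zeta values} (MZVs). Once the indices are encoded by words, MZVs multiply according to both a \emph{quasi-shuffle product} $\ast$ and a \emph{shuffle product} $\sh$. They are also invariant under an involution $\tau$, called \emph{duality}. Building on work of Bachmann \cite{Bachmann19}, Zudilin \cite{Zudilin15} conjugated a quasi-shuffle product by a duality and so obtained a second product, the \emph{dual product} $\square$.

\smallskip

Ebrahimi-Fard, Manchon and Singer \cite{EMS16} determined the dual product for several $q$-analogues of MZVs ($q$-MZVs). Here the products depend on a parameter $\lambda$, the involution is denoted by $\ttau$, and the result is
\begin{align}\label{eq:intromain}
 \ttau\big(\ttau(u)\ast_\lambda\ttau(v)\big)=u\sh_\lambda v .
\end{align}
The case $\lambda=-1$ \cite[Theo.~5.12]{EMS16}, which they single out as their main application, concerns the Ohno--Okuda--Zudilin (OOZ) model. The case $\lambda=1$ \cite[Theo.~5.4]{EMS16} concerns the Schlesinger--Zudilin (SZ) model. A version of \eqref{eq:intromain} also appears in Bachmann's recent notes \cite{Bachmann26}.

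The obstacle in proving \eqref{eq:intromain} is that both products are defined by removing letters from the left, whereas $\ttau$ reverses words. The proof in \cite{EMS16} therefore starts from a second recursion for $\ast_\lambda$, which removes letters from the right. It applies this recursion in three cases and then matches the outcomes with the rules for $\sh_\lambda$. Burmester's proof of the analogous statement for balanced $q$-MZVs \cite{Burmester23} also starts from the recursion from the right. That recursion is not part of the definition and needs an argument of its own. It can be proved by induction \cite[Prop.~2.1]{Brindle24}, through Hoffman's exponential isomorphism \cite[Prop.~4.2]{HI17}, or from the expansion of the product into mixable shuffles \cite{EG06}.

\smallskip

Our purpose is to prove \eqref{eq:intromain} without the second recursion, the case distinction, or an induction comparing two products (Theorem \ref{theo:main}). We collect all values of $\ast_\lambda$ in one series $Q$ and all values of $\sh_\lambda$ in another series $S$. The two definitions then read $(1-L)Q=1$ and $(1-\ttau(L))S=1$ for an explicit series $L$, and the theorem is the line
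\begin{align*}
 \ttau(Q)=\ttau(Q)\big(1-\ttau(L)\big)S=S .
\end{align*}
This holds for every $\lambda$, and on a larger space of words than the one in the original statement.

Next we turn to the result of \cite{EMS16} on classical MZVs, the formula $\partial_2(w)=w\,\square\,z_2-w\ast z_2$ for the derivation of order two \cite[Theo.~4.4]{EMS16}. The original proof consists of two inductions followed by a verification of the Leibniz rule. We write $w\ast z_n$ as a sum of insertions minus a derivation. For $n=2$ the insertions commute with duality and cancel, which gives the formula (Theorem \ref{theo:derivation}).

Finally, we reprove the two statements that accompany \eqref{eq:intromain}: the duality of the $q$-series themselves (Theorem \ref{theo:series}) and the description of the dual coproduct (Theorem \ref{theo:coproduct}). None of our proofs relies on a result from the literature. The earlier ideas on which they draw are credited in Remarks \ref{rem:main}, \ref{rem:derivation} and \ref{rem:series}.

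\medskip

Section \ref{sect:words} contains the definitions, and Section \ref{sect:tables} the proof of \eqref{eq:intromain}. Classical MZVs are treated in Section \ref{sect:MZVs}. In Section \ref{sect:qMZVs} we pass from words to $q$-series and obtain the double shuffle relations. Section \ref{sect:coproduct} deals with the coproduct.


\section{Words, products and involutions}
\label{sect:words}

We largely keep the notation of \cite{EMS16}. Let $\fH:=\bQ\langle p,y\rangle$, with empty word $\be$. Write $W^1$ for the set of words that do not end in $p$, and $W^{(-1)}$ for the set of words that do not begin with $y$. Both contain $\be$. The linear spans of $W^1$, $W^{(-1)}$ and $W^1\cap W^{(-1)}$ are $\fH^1$, $\fH^{(-1)}$ and $\fH^0$. The anti-automorphism $\ttau$ reverses a word and interchanges $p$ and $y$. It is an involution which maps $W^1$ onto $W^{(-1)}$.

For $a\ge0$ put $z_a:=p^ay$, so that $\ttau(z_a)=py^a$. A nonempty word of $W^1$ has a unique expression $z_au$ with $u\in W^1$. A nonempty word of $W^{(-1)}$ has a unique expression $py^au$ with $u\in W^{(-1)}$.

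Fix $\lambda\in\bQ$. The \emph{quasi-shuffle product} $\ast_\lambda$ on $\fH^1$ and the \emph{shuffle product} $\sh_\lambda$ on $\fH$ are the bilinear products given by
\begin{align}
 \be\ast_\lambda w&=w\ast_\lambda\be=w,\tag{QS1}\\
 z_au\ast_\lambda z_bv&=z_a(u\ast_\lambda z_bv)+z_b(z_au\ast_\lambda v)+\lambda z_{a+b}(u\ast_\lambda v),\tag{QS2}\\[1ex]
 \be\sh_\lambda w&=w\sh_\lambda\be=w,\tag{SH1}\\
 yu\sh_\lambda v&=u\sh_\lambda yv=y(u\sh_\lambda v),\tag{SH2}\\
 pu\sh_\lambda pv&=p(u\sh_\lambda pv)+p(pu\sh_\lambda v)+\lambda p(u\sh_\lambda v).\tag{SH3}
\end{align}
The \emph{dual product} on $\fH^{(-1)}$ is
\begin{align*}
 u\,\square_\lambda\,v:=\ttau\big(\ttau(u)\ast_\lambda\ttau(v)\big).
\end{align*}
The space $\fH^0$ is stable under $\ttau$ and, by (QS2), under $\ast_\lambda$. Hence it is stable under $\square_\lambda$.


\section{Dual products and multiplication tables}
\label{sect:tables}

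We work in the algebra of all formal, possibly infinite, $\bQ$-linear combinations of triples of words $u\otimes v\otimes w$. Triples are multiplied by concatenation in each factor. Since a triple has only finitely many factorizations, this product is well defined and associative, with unit $1:=\be\otimes\be\otimes\be$. Applying $\ttau$ to each of the three factors gives an anti-automorphism, again denoted by $\ttau$.

\begin{theorem}\label{theo:main}
For every $\lambda\in\bQ$ and all $u,v\in\fH^{(-1)}$ we have $u\,\square_\lambda\,v=u\sh_\lambda v$. In particular, $\square_1=\sh_1$ and $\square_{-1}=\sh_{-1}$ on $\fH^0$.
\end{theorem}

\begin{proof}
Consider the multiplication tables
\begin{align*}
 Q:=\sum_{u,v\in W^1}u\otimes v\otimes(u\ast_\lambda v),\qquad
 S:=\sum_{u,v\in W^{(-1)}}u\otimes v\otimes(u\sh_\lambda v),
\end{align*}
and the series
\begin{align*}
 L:=\sum_{a\ge0}z_a\otimes\be\otimes z_a+\sum_{b\ge0}\be\otimes z_b\otimes z_b+\lambda\sum_{a,b\ge0}z_a\otimes z_b\otimes z_{a+b}.
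\end{align*}
Then $Q=1+LQ$. Indeed, comparing the terms whose first two factors are $z_au\otimes z_bv$ gives exactly (QS2), and the terms in which one of these two factors is empty agree by (QS1).

Applying (SH3) and pulling out the letters $y$ with (SH2), we get
\begin{align}\label{eq:block}
 py^au\sh_\lambda py^bv=py^a(u\sh_\lambda py^bv)+py^b(py^au\sh_\lambda v)+\lambda\,py^{a+b}(u\sh_\lambda v).
\end{align}
This is (QS2) with each $z_k$ replaced by $\ttau(z_k)$, so the same comparison gives $S=1+\ttau(L)S$. Therefore
\begin{align*}
 \ttau(Q)=\ttau(Q)\big(1-\ttau(L)\big)S=\ttau\big((1-L)Q\big)\,S=S.
\end{align*}
Since $\ttau(Q)=\sum_{u,v\in W^{(-1)}}u\otimes v\otimes(u\,\square_\lambda\,v)$, this is the assertion.
\end{proof}

\begin{remark}\label{rem:main}
Writing a recursion on words as a linear equation $X=1+LX$ is a standard device in the theory of rational series \cite{BR11}. The equation for $Q$ is a relative of Hoffman and Ihara's formula for the quasi-shuffle product of two geometric series \cite[Sect.~5]{HI17}. Formula \eqref{eq:block} is the usual link between the Rota--Baxter rule and quasi-shuffles \cite{GK00,EG06}, and the same recursion is derived for $\square_1$ in the first case of the proof in \cite{EMS16}. What we add is the observation that $\ttau(Q)$ and $S$ are inverses of the same element on opposite sides. Associativity of concatenation then takes the place of the recursion from the right.
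\end{remark}


\section{The dual product for classical MZVs}
\label{sect:MZVs}

Let $\fh:=\bQ\langle x_0,x_1\rangle$, $\fh^1:=\bQ\be\oplus\fh x_1$ and $\fh^0:=\bQ\be\oplus x_0\fh x_1$. In this section the letters are $x_0$ and $x_1$, and $z_k:=x_0^{k-1}x_1$ for $k\ge1$. The product $\ast$ on $\fh^1$ is given by (QS1) and (QS2) with $\lambda=1$. The anti-automorphism $\tau$ interchanges $x_0$ and $x_1$, and $u\,\square\,v:=\tau(\tau(u)\ast\tau(v))$ for $u,v\in\fh^0$.

To $f\in\fh$ we attach two linear maps on $\fh$. The first inserts $f$ into a word at every position, both ends included:
\begin{align*}
 I_f(w):=\sum_{w=uv}ufv .
\end{align*}
The second is the derivation $D_f$ with $D_f(x_0):=f$ and $D_f(x_1):=-f$. By definition, the derivation $\partial_n$ of \cite{IKZ06} is $D_f$ for $f=x_0(x_0+x_1)^{n-1}x_1$. We have
\begin{align}\label{eq:conj}
 \tau\circ I_f\circ\tau=I_{\tau(f)},\qquad \tau\circ D_f\circ\tau=-D_{\tau(f)}.
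\end{align}
The first identity holds because $\tau$ reverses factorizations. In the second, both sides are derivations and they agree on $x_0$ and $x_1$.

\begin{lemma}\label{lem:insert}
For $w\in\fh^1$ and $n\ge1$ we have $w\ast z_n=I_{z_n}(w)-D_{z_{n+1}}(w)$.
\end{lemma}

\begin{proof}
Let $w$ be a word. By (QS2) we have $z_au\ast z_n=z_a(u\ast z_n)+z_nz_au+z_{a+n}u$. Hence the terms of $w\ast z_n$ arise from $w$ in two ways: one inserts $z_n$ at the beginning or directly after a letter $x_1$, or one replaces a letter $x_1$ by $x_0^nx_1=z_{n+1}$. The remaining insertions in $I_{z_n}(w)$ are those directly after a letter $x_0$, and they replace this letter by $x_0z_n=z_{n+1}$. Thus $I_{z_n}(w)-w\ast z_n=D_{z_{n+1}}(w)$.
\end{proof}

\begin{theorem}[{\cite[Theo.~4.4]{EMS16}}]\label{theo:derivation}
For every $w\in\fh^0$ we have $\partial_2(w)=w\,\square\,z_2-w\ast z_2$.
\end{theorem}

\begin{proof}
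Since $\tau(z_2)=z_2$, Lemma \ref{lem:insert} and \eqref{eq:conj} give
\begin{align*}
 w\ast z_2=I_{z_2}(w)-D_{z_3}(w),\qquad w\,\square\,z_2=I_{z_2}(w)+D_{\tau(z_3)}(w).
\end{align*}
Subtract, and note that $z_3+\tau(z_3)=x_0(x_0+x_1)x_1$.
\end{proof}

\begin{remark}\label{rem:derivation}
Ihara, Kaneko and Zagier \cite{IKZ06} showed that $w\mapsto z_n\ast w-z_nw$ is a derivation. Lemma \ref{lem:insert} rearranges this fact so that the effect of $\tau$ on each term is visible. As $I_{x_1}(w)$ is the classical shuffle product $w\sh x_1$, the case $n=1$ of the lemma is the identity $\partial_1(w)=w\sh z_1-w\ast z_1$ of Hoffman and Ohno \cite[Theo.~4.3]{HO03}.
\end{remark}


\section{Application to the shuffle products of $q$-MZVs}
\label{sect:qMZVs}

\subsection{Duality of the $q$-series}
\label{ssect:series}

We return to the letters $p$ and $y$. For a word $w=z_{k_1}\cdots z_{k_n}$ with $k_1\ge1$ and $k_2,\ldots,k_n\ge0$, the SZ model, its star version and the OOZ model \cite{OOZ12} are
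\begin{align*}
 \zSZ(w)&:=\sum_{m_1>\cdots>m_n>0}\ \prod_{r=1}^n\frac{q^{m_rk_r}}{(1-q^{m_r})^{k_r}},\qquad
 \zSZs(w):=\sum_{m_1\ge\cdots\ge m_n>0}\ \prod_{r=1}^n\frac{q^{m_rk_r}}{(1-q^{m_r})^{k_r}},\\
 \zOOZ(w)&:=\sum_{m_1>\cdots>m_n>0}q^{m_1}\prod_{r=1}^n\frac{1}{(1-q^{m_r})^{k_r}}.
\end{align*}
Sending $\be$ to $1$, we obtain three linear maps $\fH^0\to\bQ[[q]]$.

\begin{theorem}[{\cite[Theo.~8.3]{Zhao14}, \cite[Theo.~5.5]{EMS16}}]\label{theo:series}
On $\fH^0$ we have $\zSZ=\zSZ\circ\ttau$ and $\zOOZ=\zSZs\circ\ttau$.
\end{theorem}

\begin{proof}
Spell $w=z_{k_1}\cdots z_{k_n}$ in letters as $w_1\cdots w_N$, so that $w_1=p$ and $w_N=y$. For $\alpha,\beta\in\{0,1\}$ put
\begin{align*}
 Z_{\alpha,\beta}(w):=\sum_{\ell_1,\ldots,\ell_N}q^{E},\qquad
 E:=\sum_{\substack{i<j\\ w_i=p,\ w_j=y}}\ell_i\ell_j .
\end{align*}
Here the integer labels satisfy $\ell_i\ge\alpha$ if $w_i=p$ and $\ell_i\ge\beta$ if $w_i=y$, and in addition $\ell_1,\ell_N\ge1$. No label exceeds $E$, so the sum lies in $\bQ[[q]]$. Reading the labels backwards shows that
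\begin{align*}
 Z_{\alpha,\beta}(w)=Z_{\beta,\alpha}(\ttau(w)).
\end{align*}
Let $m_r$ be the sum of the labels of the $r$-th letter $y$ and of all later letters $y$. These sums range over $m_1>\cdots>m_n>0$ if $\beta=1$, and over $m_1\ge\cdots\ge m_n>0$ if $\beta=0$. A letter $p$ with label $\ell$ in the block $z_{k_r}$ contributes $\ell m_r$ to $E$. Summing over $\ell\ge1$ gives the factor $q^{m_r}/(1-q^{m_r})$, and summing over $\ell\ge0$ gives $1/(1-q^{m_r})$. Hence $Z_{1,1}=\zSZ$, $Z_{1,0}=\zSZs$ and $Z_{0,1}=\zOOZ$.
\end{proof}

\begin{remark}\label{rem:series}
The exponent $E$ is the area of the Young diagram bounded by the lattice path $w_1^{\ell_1}\cdots w_N^{\ell_N}$, and $\ttau$ transposes this diagram. The proof is thus a letter-by-letter form of the known argument by resummation, or conjugation of partitions \cite{Zhao14,Zudilin15,Bachmann19,Brindle21}. Labelling single letters avoids both binomial coefficients and Rota--Baxter operators.
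\end{remark}

\subsection{Double shuffle relations}
\label{ssect:double}

We can now deduce the remaining assertion of \cite[Theo.~5.4]{EMS16}, namely $\zSZ(u\,\square_1\,v-u\ast_1v)=0$. At the same time we recover the shuffle relations of Singer \cite{Singer15} and, on $\fH^0$, those of Castillo Medina, Ebrahimi-Fard and Manchon \cite{CEM15}.

\begin{corollary}\label{cor:double}
For all $u,v\in\fH^0$ we have
\begin{align*}
 \zSZ(u\sh_1v)&=\zSZ(u\,\square_1\,v)=\zSZ(u)\,\zSZ(v)=\zSZ(u\ast_1v),\\
 \zOOZ(u\sh_{-1}v)&=\zOOZ(u\,\square_{-1}\,v)=\zOOZ(u)\,\zOOZ(v).
\end{align*}
\end{corollary}

\begin{proof}
The map $\zSZ$ is multiplicative for $\ast_1$, and $\zSZs$ is multiplicative for $\ast_{-1}$. We recall the standard reason. Truncate the sums by $m_1\le M$, so that they are defined on all of $\fH^1$. Split a product of two truncated sums according to the leading indices $m$ and $m'$, using the indicator identity
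\begin{align*}
 1=[m>m']+[m<m']+[m=m'],\quad\text{respectively}\quad 1=[m\ge m']+[m\le m']-[m=m'].
\end{align*}
By induction on the number of blocks $z_k$, the three parts are the values of the three terms of (QS2). Now let $M\to\infty$ for words in $\fH^0$.

It follows from Theorem \ref{theo:series} that $\zSZ$ is multiplicative for $\square_1$ and $\zOOZ$ for $\square_{-1}$. By Theorem \ref{theo:main} these products are $\sh_1$ and $\sh_{-1}$.
\end{proof}


\section{The dual coproduct}
\label{sect:coproduct}

Let $\Delta$ be the deconcatenation coproduct on $\fH^1$ with respect to the blocks $z_k$, and let $s(u\otimes v):=v\otimes u$. The infinitesimal coproduct $\oDelta$ of \cite{EMS16} is determined on $\fH$ by $\oDelta(\be)=\be\otimes\be$, $\oDelta(p)=p\otimes\be+\be\otimes p$, $\oDelta(y)=y\otimes\be$ and
\begin{align}\label{eq:inf}
 \oDelta(uv)=(u\otimes\be)\oDelta(v)+\oDelta(u)(\be\otimes v)-u\otimes v .
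\end{align}
The restriction of the following identity to $\fH^0$ is \cite[Theo.~6.3]{EMS16}.

\begin{theorem}\label{theo:coproduct}
On $\fH^{(-1)}$ we have $\oDelta=s\circ(\ttau\otimes\ttau)\circ\Delta\circ\ttau$.
\end{theorem}

\begin{proof}
Equation \eqref{eq:inf} gives $\oDelta(pv)=(p\otimes\be)\oDelta(v)+\be\otimes pv$ and $\oDelta(yv)=(y\otimes\be)\oDelta(v)$. Thus $\oDelta$ cuts a word before each letter $p$ and at the end. By definition, $\Delta$ cuts a word after each letter $y$ and at the beginning. The map $\ttau$ interchanges these two sets of cuts and reverses the order of the two pieces.
\end{proof}


\end{document}
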